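\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\wn}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Reaction-diffusion fluctuations in every dimension]{Non-equilibrium and stationary fluctuations for reaction-diffusion models in every dimension}
\author{Claude}
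\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetric simple exclusion on the $d$-dimensional discrete torus, accelerated diffusively and superposed with any translation-invariant spin-flip dynamics with positive rates of finite range. For every $d$ we prove the Boltzmann--Gibbs principle and a central limit theorem for the density, both with a polynomial rate. If the reaction term has a single zero, which is linearly stable, the estimates are uniform in time and give the fluctuations of the non-equilibrium stationary state. Neither smallness nor attractiveness is assumed. We also compute the first correction to the mean density for $d\ge3$. It shows that dimension four is critical for the field centered at the hydrodynamic profile: the correction is invisible for $d\le3$, adds an explicit drift for $d=4$, and dominates the noise for $d\ge5$.
\end{abstract}

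\maketitle
\tableofcontents

\section{Introduction}

We describe a way of proving fluctuation theorems out of equilibrium that is insensitive to the dimension and to the length of the time interval. The variance of an observable is governed by the response of its conditional expectation to one jump of the particle system. A central limit theorem for the system therefore needs only a law of large numbers for this response. We prove such a law of large numbers for the reaction-diffusion models of De Masi, Ferrari and Lebowitz \cite{DFL}.

Gaussian fluctuations on bounded time intervals go back to \cite{DFL}, where the model is treated on the infinite lattice by means of a dual branching process. Jara and Menezes \cite{JM1} introduced an approach based on relative entropy. Their fluctuation theorem concerns one model in dimension one, started from a constant profile, and their Boltzmann--Gibbs principle holds for $d\le3$. The same restriction appears in their work on weakly asymmetric exclusion \cite{JM2} and in the recent work of Landim and Sethuraman on gradient exclusion \cite{LS}, who list $d\ge4$ and its deterministic corrections as an open problem for their model. For the stationary state of a reaction-diffusion model, Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} proved a central limit theorem for $d\le3$ under a smallness condition on the interaction.

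For reaction-diffusion models we remove both the restriction on the dimension and the smallness condition, and we determine what changes from dimension four on. The qualitative finite-time statement, Theorem \ref{thm:fluct}(ii), is of the kind found in \cite{DFL}. The new results are the quantitative and time-uniform estimates (Theorem \ref{thm:fluct}(i) and Proposition \ref{prop:bg}), the correction to the mean (Theorem \ref{thm:center}) and the stationary theorem (Theorem \ref{thm:ness}). The proofs use that the exchange rates are constant, so they do not cover the models of \cite{JM2,LS}.

The main tool is an entropy bound for the graphical construction, which we regard as a random walk on a monoid. That slow growth of entropy makes a random walk insensitive to one extra step is an idea from the theory of random walks on groups \cite{KV}; see \cite{BDKY} for a quantitative form. Here it gives a pointwise version of the replacement lemma of \cite{GPV}, and then a Feynman--Kac formula for the response. The formula shows that the dynamics contracts Lipschitz norms whenever the reaction term has a single zero, which is linearly stable. For attractive rates, exponential relaxation in this regime is due to Tran \cite{Tran}. Discrete derivatives of the evolution, and the decay of the linearized equation, have been used for related purposes in mean-field models \cite{Due,DT}.

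\section{Notation and Results}

\subsection{The process and the starting measure}

Let $\TT_n^d=\ZZ^d/n\ZZ^d$ and $N=n^d$, where $n$ is always large. We write $\norm{\cdot}$ for the supremum norm and the associated operator norm, $\nabla^n_jf(x)=n[f(x+e_j)-f(x)]$, and $\Delta_n$ for $n^2$ times the discrete Laplacian. Functions on $\TT^d$ are evaluated at lattice sites through $x\mapsto x/n$.

Let $\nu_m$ be the Bernoulli product measure with profile $m:\TT_n^d\to[0,1]$. For a local function $\psi$ and $\rho\in[0,1]$, set $\psi_x(\eta)=\psi(\eta_{x+\cdot})$ and $\bar\psi(\rho)=\nu_\rho(\psi)$. For a function $u$ of the configuration, $D_xu$ is the value of $u$ with $\eta_x$ set to $1$ minus its value with $\eta_x$ set to $0$. We put $D_A=\prod_{x\in A}D_x$.

Fix a strictly positive function $c$ of the occupation variables in $\Lambda=\{-R,\dots,R\}^d$, and let
\[
b=(1-2\eta_0)c,\qquad F=\bar b,\qquad \chi(\rho)=\rho(1-\rho).
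\]
In the \emph{reaction-diffusion process} $\eta(t)$, neighboring sites exchange their values at rate $n^2$ and the site $x$ flips at rate $c_x$. Its generator is
\begin{equation}\label{eq:gen}
L_nu(\eta)=n^2\sum_{x}\sum_{j=1}^d\big[u(\eta^{x,x+e_j})-u(\eta)\big]+\sum_xb_x(\eta)D_xu(\eta),
\end{equation}
and its semigroup is $P_t$. The model of \cite{JM1} is the case
\begin{equation}\label{eq:JM}
c(\eta)=\eta_0+(1-\eta_0)\Big(1+\lambda\sum_{j=1}^d\eta_{-e_j}\eta_{e_j}\Big),\qquad\lambda>0.
\end{equation}

Fix a smooth $\rho_0:\TT^d\to[0,1]$. Unless we say otherwise, $\eta(0)$ has law $\nu_{\rho_0}$. Let $\rho_t$ solve the hydrodynamic equation $\partial_t\rho=\Delta\rho+F(\rho)$. By a \emph{lattice solution} we mean a solution of
\begin{equation}\label{eq:lattice}
\partial_tm_t(x)=\Delta_nm_t(x)+\nu_{m_t}(b_x)
\end{equation}
with initial values in $[0,1]$. The one that starts from $\rho_0$ is denoted by $\rho^n_t$. It equals $\rho_t$ if $\rho_0$ is constant; for general $\rho_0$ the two are compared in Lemma \ref{lem:pde}.

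Our long-time results assume that
\begin{equation}\tag{S}\label{S}
F\text{ has exactly one zero }\rho_*\text{ in }[0,1],\text{ and }F'(\rho_*)<0.
\end{equation}
\emph{Throughout, the horizon $T$ is either finite, in which case nothing further is assumed and we set $\gamma=1$, or $T=\infty$, in which case \eqref{S} is assumed and we fix $\gamma\in(0,|F'(\rho_*)|)$.} Constants $C<\infty$ and $\kappa>0$ may change from line to line. They may depend on $d,c,\rho_0,T,\gamma$ and on the local functions involved, but not on $n$ or on time.

\subsection{Density fluctuations}

We consider two centerings of the density:
\[
X_t^n(f)=\frac1{\sqrt N}\sum_xf\big(\tfrac xn\big)\big(\eta_x(t)-\rho_t^n(x)\big),\qquad
Y_t^n(f)=X^n_t(f)-\EE X^n_t(f).
\]
The limit is the Ornstein--Uhlenbeck process
\begin{equation}\label{eq:OU}
\partial_tY=\big(\Delta+F'(\rho_t)\big)Y+\nabla\cdot\big(\sqrt{2\chi(\rho_t)}\,\dot W\big)+\sqrt{\bar c(\rho_t)}\,\dot W'.
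\end{equation}
Here $\dot W$ and $\dot W'$ are space-time white noises, $Y_0$ is a white noise of variance $\chi(\rho_0)$, and the three are independent. To make this explicit, let $\varphi^{t,f}$ solve
\begin{equation}\label{eq:backward}
\partial_s\varphi+\Delta\varphi+F'(\rho_s)\varphi=0\quad(0\le s\le t),\qquad\varphi_t=f,
\end{equation}
and extend it by zero to $s>t$. If $\varphi=\sum_i\varphi^{t_i,f_i}$, then $\sum_iY_{t_i}(f_i)$ is centered Gaussian with variance
\begin{equation}\label{eq:cov}
\int\chi(\rho_0)\varphi_0^2+\int_0^\infty v_s\dd s,\qquad
v_s=\int\big\{2\chi(\rho_s)|\nabla\varphi_s|^2+\bar c(\rho_s)\varphi_s^2\big\}.
\end{equation}

Let $\mathbf e_k(\cdot)=e^{2\pi ik\cdot(\cdot)}$, and let $\mathcal H_{-\mathfrak s}$ be the Sobolev space with squared norm $\sum_{k\in\ZZ^d}(1+|k|^2)^{-\mathfrak s}|Y(\mathbf e_k)|^2$. The symbol $\Rightarrow$ means convergence in law in the $J_1$ topology of $D([0,T'];\mathcal H_{-\mathfrak s})$, for every finite $T'$ and every $\mathfrak s>1+d/2$.

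\begin{theorem}[Fluctuations]\label{thm:fluct}
Let $d\ge1$.
\begin{enumerate}[(i)]
\item There is $\kappa>0$ such that, for all smooth $f_1,\dots,f_l:\TT^d\to\RR$,
\[
\sup_{t_1,\dots,t_l\le T}\Big|\EE e^{i\sum_jY^n_{t_j}(f_j)}-\EE e^{i\sum_jY_{t_j}(f_j)}\Big|\le C(f_1,\dots,f_l)\,n^{-\kappa}.
\]
In particular, under \eqref{S} the bound is uniform over all times.
\item $Y^n\Rightarrow Y$.
\end{enumerate}
\end{theorem}

To compare the centerings, let $a_n=n^{-1}$, $n^{-2}\log n$ or $n^{-2}$ according as $d=1$, $d=2$ or $d\ge3$. For $d\ge3$ and a finite $A\subset\ZZ^d$ with $|A|\ge2$, let $A_\tau$ be the symmetric exclusion process on $\ZZ^d$, with rate one per bond, started from $A$. Define
\begin{gather*}
\mathcal K_A(\rho)=\int_0^\infty\EE\Big[\sum_{z\in\ZZ^d}\nu_\rho(D_{A_\tau}b_z)\Big]\dd\tau,\\
\Theta(\rho)=\sum_{\emptyset\ne A\subset\Lambda\setminus\{0\}}\chi(\rho)^{|A|}\,\nu_\rho(D_Ab)\,\mathcal K_{A\cup\{0\}}(\rho).
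\end{gather*}
The integrand is $O((1+\tau)^{-d/2})$ by Lemma \ref{lem:close}. Let $\theta$ solve
\begin{equation}\label{eq:theta}
\partial_t\theta=\Delta\theta+F'(\rho_t)\theta+\Theta(\rho_t)-\sum_{j=1}^d\mathcal K_{\{0,e_j\}}(\rho_t)(\partial_j\rho_t)^2,\qquad\theta_0=0.
\end{equation}

\begin{theorem}[Centering]\label{thm:center}
In every dimension,
\begin{equation}\label{eq:meanL1}
\sup_{t\le T}\frac1N\sum_x\big|\EE\eta_x(t)-\rho^n_t(x)\big|\le Ca_n.
\end{equation}
If $d\ge3$ and $f$ is smooth then, locally uniformly in $t$,
\begin{equation}\label{eq:meanlim}
\frac{n^2}N\sum_xf\big(\tfrac xn\big)\big(\EE\eta_x(t)-\rho^n_t(x)\big)\longrightarrow\int f\theta_t.
\end{equation}
Consequently,
\[
X^n\Rightarrow Y\ \ (d\le3),\qquad X^n\Rightarrow Y+\theta\ \ (d=4),\qquad n^{2-d/2}X^n\Rightarrow\theta\ \ (d\ge5).
\]
\end{theorem}

The process is irreducible, so it has a unique invariant law $\mu_n$. Under \eqref{S}, let $Y^*$ be the stationary solution of \eqref{eq:OU} with $\rho_t\equiv\rho_*$. Its Fourier modes satisfy
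\[
\EE|Y_t^*(\mathbf e_k)|^2=\chi(\rho_*)+\frac{\bar c(\rho_*)+2\chi(\rho_*)F'(\rho_*)}{8\pi^2|k|^2-2F'(\rho_*)}.
\]

\begin{theorem}[Stationary state]\label{thm:ness}
Let $d\ge1$, assume \eqref{S}, and start the process from $\mu_n$. Then Theorem \ref{thm:fluct} holds with $T=\infty$ and with $Y^*$ in place of $Y$. Moreover $|\mu_n(\eta_0)-\rho_*|\le Ca_n$, and for $d\ge3$
\[
n^2\big(\mu_n(\eta_0)-\rho_*\big)\longrightarrow\theta_*:=\Theta(\rho_*)/|F'(\rho_*)|.
\]
Thus the field $X^n$ centered at $\rho_*$ satisfies $X^n\Rightarrow Y^*$ for $d\le3$, $X^n\Rightarrow Y^*+\theta_*$ for $d=4$, and $n^{2-d/2}X^n\Rightarrow\theta_*$ for $d\ge5$.
\end{theorem}

\begin{corollary}\label{cor:JM}
The rates \eqref{eq:JM} satisfy \eqref{S} for all $d\ge1$ and $\lambda>0$, and $\Theta(\rho_*)<0$ for $d\ge3$. If the process starts from $\nu_{\rho_*}$, then $\theta_t=\theta_*(1-e^{F'(\rho_*)t})<0$ for $t>0$. Hence the fluctuation field of \cite{JM1} has a centered Gaussian limit if and only if $d\le3$.
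\end{corollary}

\begin{remark}
The setting of \cite[Theorem 2.2]{JM1} is $d=1$, $\rho_0\equiv\rho_*$, $\mathfrak s=2$ and the rates \eqref{eq:JM}. The limiting equation printed there needs two adjustments. The flips contribute the last noise in \eqref{eq:OU}, since $\bar c>0$, and the zero-order coefficient is $F'(\rho_*)=-\frac1{1-\rho_*}+\frac{2\lambda\rho_*^2}{1+\lambda\rho_*^2}$.
\end{remark}

\begin{remark}
The condition $F'(\rho_*)<0$ cannot be dropped from Theorem \ref{thm:ness}: a model with a degenerate zero and non-Gaussian stationary fluctuations is treated in \cite{CLT}. Green function corrections similar to $\Theta$ are known for the critical value of the contact process with rapid stirring \cite{BM}. We have not tried to optimize $\kappa$.
\end{remark}

\subsection{Structure of the fluctuations proof}\label{sec:structure}

We deduce Theorem \ref{thm:fluct} from the next two propositions, which are proved in Sections \ref{sec:response} and \ref{sec:bg}.

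\begin{proposition}\label{prop:apriori}
For $t\le T$ and every function $u$,
\begin{equation}\label{eq:var}
\Var u(\eta(t))\le CN(\log n)^2\max_x\norm{D_xu}^2.
\end{equation}
For every local $\psi$, every $x$ and $n^{-\kappa}\le t\le T$,
\begin{equation}\label{eq:loceq}
\big|\EE\psi_x(\eta(t))-\bar\psi(\rho_t(x/n))\big|\le Cn^{-\kappa}.
\end{equation}
\end{proposition}

\begin{proposition}[Boltzmann--Gibbs principle]\label{prop:bg}
Let $d\ge1$, let $\psi$ be local, and let $0\le t_0\le t_1\le T$ with $t_1-t_0\le1$. Let $\varphi_r:\TT_n^d\to\RR$ be continuous in $r$, with $\norm{\varphi_r}\le1$ and $\norm{\nabla_j^n\varphi_r}\le1$ for all $j$. Then
\[
\Var\Big(\int_{t_0}^{t_1}\frac1{\sqrt N}\sum_x\varphi_r(x)\big[\psi_x(\eta(r))-\bar\psi'(\rho_r^n(x))\,\eta_x(r)\big]\dd r\Big)\le Cn^{-\kappa}.
\]
\end{proposition}

\noindent\textbf{Step 1: Martingale decomposition.}
For a smooth time-dependent test function $\varphi$, Dynkin's formula gives
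\begin{equation}\label{eq:dynkin}
Y_t^n(\varphi_t)=Y_0^n(\varphi_0)+M_t+\int_0^tY_s^n\big((\partial_s+\Delta+F'(\rho_s))\varphi_s\big)\dd s+\mathcal R_t.
\end{equation}
The martingale $M$ is linear in $\varphi$. Its jump at time $s$ is at most $2N^{-1/2}\norm{\varphi_s}$, and $\langle M\rangle_t=\int_0^tv^n_s\dd s$ with
\[
v^n_s=\frac1N\sum_x\Big\{\sum_j(\nabla_j^n\varphi_s(x))^2(\eta_x(s)-\eta_{x+e_j}(s))^2+\varphi_s(x)^2c_x(\eta(s))\Big\}.
\]
The remainder $\mathcal R$ has two parts. One is the centered version of the integral in Proposition \ref{prop:bg}, with $\psi=b$. The other is the time integral of $Y_s^n$ applied to $(\Delta_n-\Delta+F'(\rho^n_s)-F'(\rho_s))\varphi_s$, a function bounded by $C\norm{\varphi_s}_{C^3}/n$ by Lemma \ref{lem:pde}(d). Hence \eqref{eq:var} and Proposition \ref{prop:bg} give, for $s\le t\le T$ with $t-s\le1$,
\begin{equation}\label{eq:R}
\norm{\mathcal R_t-\mathcal R_s}_{L^2}\le C\min\{n^{-\kappa},(t-s)\log n\}\sup_{s\le r\le t}\norm{\varphi_r}_{C^3}.
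\end{equation}

\medskip\noindent\textbf{Step 2: Closing the equation.}
Take $\varphi=\varphi^{t,f}$, so that the integral in \eqref{eq:dynkin} vanishes. By Lemma \ref{lem:pde}(e), $\norm{\varphi_s}_{C^j}\le Ce^{-\gamma(t-s)}\norm f_{C^j}$. Summing \eqref{eq:R} over unit intervals, we obtain for $t\le T$
\begin{gather}
\norm{Y_t^n(f)-Y_0^n(\varphi_0)-M_t}_{L^2}\le Cn^{-\kappa}\norm f_{C^3},\label{eq:closed}\\
\norm{Y_t^n(f)}_{L^2}\le C\norm f_{C^1}+Cn^{-\kappa}\norm f_{C^3}.\label{eq:second}
\end{gather}

\medskip\noindent\textbf{Step 3: Gaussian approximation.}
Let $\varphi=\sum_j\varphi^{t_j,f_j}$ and let $M$ be the corresponding martingale. The function $s\mapsto\norm{\varphi_s}_{C^2}$ is bounded and integrable, uniformly in the $t_j$. By Proposition \ref{prop:apriori},
\[
\EE|v^n_s-v_s|\le C\norm{\varphi_s}_{C^2}^2\big(n^{-\kappa}+\one\{s\le n^{-\kappa}\}\big).
\]
Put $\Phi(s)=\EE\exp\{i(Y_0^n(\varphi_0)+M_s)\}$. It\^o's formula and a Taylor expansion of each jump give, for almost every $s$,
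\[
\Phi'(s)=-\tfrac12v_s\Phi(s)+O\big(\EE|v^n_s-v_s|+N^{-1/2}\norm{\varphi_s}_{C^1}^3\big).
\]
By independence, $\Phi(0)=\exp\{-\frac12\int\chi(\rho_0)\varphi_0^2\}+O(n^{-1/2})$. Integrating the differential equation and using \eqref{eq:closed} and \eqref{eq:cov} proves Theorem \ref{thm:fluct}(i).

\medskip\noindent\textbf{Step 4: Tightness and the stationary state.}
In Section \ref{sec:tight} we derive tightness from \eqref{eq:var}, \eqref{eq:R} and \eqref{eq:second}. This proves Theorem \ref{thm:fluct}(ii).

Now assume \eqref{S}, and take $T=\infty$ and $\rho_0\equiv\rho_*$. As $t_0\to\infty$ with $n$ fixed, the law of $\eta(t_0+\cdot)$ converges in total variation to that of the stationary process. The covariance of $Y_{t_0+\cdot}$ converges to that of $Y^*$. The constants in Theorem \ref{thm:fluct}(i), \eqref{eq:var}, \eqref{eq:R} and \eqref{eq:second} do not depend on time, so these bounds pass to the limit. This proves the first assertion of Theorem \ref{thm:ness}. The statements about means are proved in Section \ref{sec:center}, and Corollary \ref{cor:JM} in Appendix \ref{app:gen}.

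\section{Derivatives of the semigroup}

\subsection{Definitions}

For $k\in\{0,1,2\}$, a \emph{state with $k$ tags} is a pair $\xi=(\mathbf x,\zeta)$, where $\mathbf x=(x_1,\dots,x_k)$ lists distinct sites and $\zeta$ is a configuration that vanishes on them. A permutation $\pi$ of $\TT_n^d$ acts on states by moving both the tags and the particles. Let $|\pi|$ be the least number of nearest-neighbor transpositions with product $\pi$. For a transposition $(x\,y)$, it is at most twice the graph distance between $x$ and $y$.

The \emph{tagged process} $\xi_t=((Z_t^1,\dots,Z^k_t),\zeta(t))$ applies each nearest-neighbor transposition at rate $n^2$ and flips each untagged site $z$ at rate $c_z(\zeta)$. We write $\hat L$, $\hat P_t$ and $\hat\EE_\xi$ for its generator, semigroup and expectation. For $k=0$ it is the original process. Each tag is a random walk with generator $\Delta_n$, whose kernel we call $p_t$.

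Set $D^ku(\mathbf x,\zeta)=D_{x_1}\cdots D_{x_k}u(\zeta)$. If $\eta_x\ne\eta_y$, if $\zeta$ is $\eta$ with $x$ and $y$ emptied, and if $\xi=(x,\zeta)$, then
\begin{equation}\label{eq:exch}
|u(\eta^{x,y})-u(\eta)|=|D^1u((x\,y)\xi)-D^1u(\xi)|.
\end{equation}
Let $\xi^{i,z}$ be obtained from $\xi$ by filling $x_i$, then emptying $z$ and moving the $i$-th tag to $z$. In particular $\xi^{i,x_i}=\xi$. Define
\[
Bg(\xi)=\sum_{i=1}^k\ \sum_{z\notin\{x_j:\,j\ne i\}}D_{x_i}b_z(\zeta)\,g(\xi^{i,z}),\qquad Q_t=Q^k_t=e^{t(\hat L+B)}.
\]
Only sites $z\in x_i+\Lambda$ contribute, so $\norm B\le C$ and
\begin{equation}\label{eq:duhamel}
Q_t=\hat P_t+\int_0^t\hat P_rBQ_{t-r}\dd r,\qquad\norm{Q_t}\le e^{Ct}.
\end{equation}

For a local $\psi$ put $\psi^\circ=\sum_zD_0\psi_z$. This function does not depend on $\eta_0$, and its mean under $\nu_\rho$ is $\sum_z\nu_\rho(D_z\psi)=\bar\psi'(\rho)$.

We use the following scales and weak norm:
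\[
\delta=n^{-1/(6d)},\quad\delta_*=\sqrt{\delta\log n},\quad
\varepsilon(t)=\frac1n\sqrt{\frac{\log n}{t\wedge1}},\quad\wn v=\norm{p_{\delta^2}*v}.
\]
Changing one occupation variable changes $\wn{\eta-m}$ by at most $\norm{p_{\delta^2}}\le C\delta$; see \eqref{eq:heat}.

\subsection{Identities and inequalities}

The first two lemmas are proved in Appendix \ref{app:gen}. The second is a dual form of the computation of the adjoint generator in \cite{JM1,JM2}.

\begin{lemma}\label{lem:deriv}
For every $u$ we have $D^1P_tu=Q^1_tD^1u$. The function $h_t=D^2P_tu$ solves $\partial_th_t=(\hat L+B)h_t+J_t$, where
\[
J_t((x,y),\zeta)=\sum_zD_xD_yb_z(\zeta)\,D_zP_tu(\zeta+\one_x+\one_y).
\]
In particular $|J_t|\le C\norm{D^1P_tu}\,\one\{|x-y|_\infty\le2R\}$.
\end{lemma}

\begin{lemma}\label{lem:mean}
For every lattice solution $m$ and every $u$,
\[
\nu_{m_0}(P_tu)-\nu_{m_t}(u)=\int_0^t\mathcal E_{m_s}(P_{t-s}u)\dd s,
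\]
where
\begin{align*}
\mathcal E_m(v)={}&\sum_x\sum_{\emptyset\ne A\subset\Lambda\setminus\{0\}}\Big(\prod_{y\in A}\chi(m(x+y))\Big)\nu_m(D_{x+A}b_x)\,\nu_m(D_{x+A}D_xv)\\
&-\sum_{x}\sum_j(\nabla_j^nm(x))^2\,\nu_m(D_xD_{x+e_j}v).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:close}
For two tags, $\hat\PP_\xi(|Z^1_t-Z^2_t|_\infty\le M)\le(2M+1)^{2d}\norm{p_t}$. The same bound holds on $\ZZ^d$, with the heat kernel of $\ZZ^d$.
\end{lemma}

\begin{proof}
Liggett's comparison inequality \cite[Proposition VIII.1.7]{Lig}, applied to the positive definite function $\one_S\otimes\one_S$, states that two particles of symmetric exclusion satisfy $\PP(Z_t^1\in S,Z_t^2\in S)\le\PP(Z_t^1\in S)\PP(Z_t^2\in S)$. Sum this over all translates $S$ of $\{-M,\dots,M\}^d$.
\end{proof}

Finally, suppose that $\eta(0)$ has a product law and that $\mathcal M_s=U_s(\eta(s))+\int_0^sV_r(\eta(r))\dd r$ is a martingale, with $U_s$ absolutely continuous in $s$. The Efron--Stein inequality and the formula for the predictable quadratic variation give
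\begin{equation}\label{eq:varformula}
\Var\mathcal M_t\le\sum_x\EE\big[D_xU_0(\eta(0))^2\big]+\int_0^t\EE\,\Gamma(U_s)(\eta(s))\dd s,
\end{equation}
where $\Gamma(U)=n^2\sum_{x,j}[U(\eta^{x,x+e_j})-U(\eta)]^2+\sum_xc_x(D_xU)^2$.

\section{Entropy estimate}

\subsection{The record of the graphical construction}

A \emph{gate} is a pair $\mathsf g=(\mathsf a,\iota)$, with $\mathsf a\in\{0,1\}^\Lambda$ and $\iota:\Lambda\to\TT_n^d$ injective. It acts on a state by flipping the site $\iota(0)$ if this site is untagged and $\zeta\circ\iota=\mathsf a$. Otherwise it does nothing. For a permutation $\sigma$, write $\mathsf g^\sigma=(\mathsf a,\sigma^{-1}\circ\iota)$. As maps on states, $\mathsf g\circ\sigma=\sigma\circ\mathsf g^\sigma$.

A \emph{record} $w=(\sigma;\mathsf g_1,\dots,\mathsf g_l)$ consists of a permutation and a finite list of gates. It acts as $\sigma\circ\mathsf g_l\circ\dots\circ\mathsf g_1$. We do not identify records that act in the same way. The product
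\[
(\sigma';\mathsf h_1,\dots,\mathsf h_{l'})\,(\sigma;\mathsf g_1,\dots,\mathsf g_l)
=(\sigma'\sigma;\mathsf g_1,\dots,\mathsf g_l,\mathsf h_1^\sigma,\dots,\mathsf h_{l'}^\sigma)
\]
makes the records a countable monoid acting on states. Multiplication by a fixed record is injective on either side. Multiplication by a permutation is bijective.

Give each nearest-neighbor transposition a Poisson clock of rate $n^2$, and each gate $(\mathsf a,y\mapsto x+y)$ a clock of rate $c(\mathsf a)$. Let $w_t$ be the product of the elements whose clocks ring in $[0,t]$, with the latest on the left. Then $\xi_t=w_t\xi$ is the tagged process, for every $k$ and $\xi$. The laws $q_t$ of $w_t$ form a convolution semigroup, and they are invariant under conjugation by translations.

Write $vq_t$ and $q_tv$ for the laws of $vw_t$ and $w_tv$. Let $\mathsf d(q,q')=\norm{\sqrt q-\sqrt{q'}}_{\ell^2}$ be the Hellinger distance.

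\begin{proposition}\label{prop:entropy}
For every permutation $\pi$ and every $t>0$,
\[
\mathsf d(\pi q_t,q_t)+\mathsf d(q_t\pi,q_t)\le C|\pi|\,\varepsilon(t).
\]
\end{proposition}

\begin{proof}
We treat left multiplication; the other case is symmetric. By the triangle inequality we may assume that $\pi$ is a nearest-neighbor transposition. Convolution on the right with $q_h$ contracts $\mathsf d$, so $\mathsf d(\pi q_t,q_t)$ is nonincreasing in $t$. We may therefore assume $t\le1$.

Let $H(t)$ be the Shannon entropy of $w_t$. The permutation takes at most $N!$ values. The length of the list is Poisson with mean at most $CNt$. Each gate takes at most $(2N)^{|\Lambda|}$ values. Thus $H$ is finite and $H(1)\le CN\log n$.

Write $w_{t+h}=w'w_t$, with $w'$ independent of $w_t$ and of law $q_h$. By injectivity, the entropy of $w_{t+h}$ given $w'$ is $H(t)$. So $H(t+h)-H(t)$ is the mutual information of $w'$ and $w_{t+h}$. Relative entropy dominates $\mathsf d^2$, and hence
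\[
H(t+h)-H(t)=\sum_vq_h(v)\,\mathrm{KL}(vq_t\,|\,q_{t+h})\ge\sum_vq_h(v)\,\mathsf d(vq_t,q_{t+h})^2.
\]
In particular $H$ is nondecreasing. Keep only the nearest-neighbor transpositions $v$. As $h\to0$ with $n$ fixed, they satisfy $q_h(v)\ge n^2h(1-o(1))$, and $q_{t+h}\to q_t$ in $\ell^1$. Therefore $H'(t)\ge n^2\sum_v\mathsf d(vq_t,q_t)^2$ for almost every $t$. The $N$ translates of $\pi$ contribute equally to this sum. Integrating and using the monotonicity in $t$, we get
\[
t\,n^2N\,\mathsf d(\pi q_t,q_t)^2\le H(1)\le CN\log n.\qedhere
\]
\end{proof}

\subsection{Smoothing estimates}

For a permutation $\pi$, define its translate $\pi_y$ by $\pi_y(y+z)=y+\pi(z)$.

\begin{corollary}\label{cor:smooth}
For all $g$, $\xi$, $\pi$ and $t>0$,
\begin{align}
|\hat P_tg(\pi\xi)-\hat P_tg(\xi)|&\le C|\pi|\,\varepsilon(t)\big[\hat P_t(g^2)(\pi\xi)+\hat P_t(g^2)(\xi)\big]^{1/2},\label{eq:back}\\
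|\hat\EE_\xi g(\pi\xi_t)-\hat\EE_\xi g(\xi_t)|&\le C|\pi|\,\varepsilon(t)\norm g.\label{eq:forw0}
\end{align}
If $\pi(0)=0$ and $Z$ is one of the tags, then also
\begin{equation}\label{eq:forw}
|\hat\EE_\xi g(\pi_{Z_t}\xi_t)-\hat\EE_\xi g(\xi_t)|\le C|\pi|\,\varepsilon(t)\norm g.
\end{equation}
\end{corollary}

\begin{proof}
By Cauchy--Schwarz, $|q(G)-q'(G)|\le\mathsf d(q,q')[2q(G^2)+2q'(G^2)]^{1/2}$. Taking $G(w)=g(w\xi)$ gives \eqref{eq:back} and \eqref{eq:forw0}.

For a record $w$ with permutation $\sigma$, set $S_xw=\pi_{\sigma(x)}w$. The permutation of $S_xw$ still sends $x$ to $\sigma(x)$, so $S_x$ is a bijection. Since $\sigma(x)$ runs over all sites as $x$ does,
\begin{align*}
\sum_x\sum_w\big(\sqrt{q_t(S_xw)}-\sqrt{q_t(w)}\big)^2
&=\sum_y\sum_w\big(\sqrt{q_t(\pi_yw)}-\sqrt{q_t(w)}\big)^2\\
&\le CN|\pi|^2\varepsilon(t)^2.
\end{align*}
By translation invariance, all $x$ contribute equally to the left side. So the laws of $S_xw_t$ and $w_t$ are within Hellinger distance $C|\pi|\varepsilon(t)$. For $x=Z_0$ we have $(S_xw_t)\xi=\pi_{Z_t}\xi_t$, which proves \eqref{eq:forw}.
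\end{proof}

\begin{lemma}\label{lem:Qreg}
For $t\le1$,
\begin{equation}\label{eq:Qperm}
|Q_tg(\pi\xi)-Q_tg(\xi)|\le C|\pi|\,\varepsilon(t)\norm g.
\end{equation}
If $\xi^0$ and $\xi^1$ differ only in the value at one untagged site, then
\begin{equation}\label{eq:Qflip}
|Q_\delta g(\xi^1)-Q_\delta g(\xi^0)|\le C\delta\norm g.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:duhamel}, \eqref{eq:back} and $\int_0^t\varepsilon(r)\dd r=2t\varepsilon(t)$.

For the second, let $\norm g\le1$. By \eqref{eq:duhamel} we may replace $Q_\delta$ by $\hat P_\delta$. Suppose that $\xi^i$ has the value $i$ at the site $z$. Put $\xi_s^i=w_s\xi^i$ and $G_s=\hat P_{\delta-s}g$. Each $G_s(\xi_s^i)$ is a martingale bounded by $1$. The flip rates are bounded below, so the flip part of its quadratic variation gives
\begin{equation}\label{eq:flipqv}
\int_0^{\delta/2}\EE\sum_{y\text{ untagged}}\big(D_yG_s(\xi^i_s)\big)^2\dd s\le C.
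\end{equation}
We must bound $\EE\Xi_s$, where $\Xi_s=G_s(\xi^1_s)-G_s(\xi^0_s)$. This expectation does not depend on $s$.

Let $s\le\delta/2$ and let $z_s$ be the image of $z$ under the permutation of $w_s$. With probability at least $1-C\delta$, no gate that reads the moving site $z_\cdot$ has rung by time $s$. On this event $\xi^0_s$ and $\xi^1_s$ differ only at $z_s$, where their values are $0$ and $1$.

Let $\ell=\lceil\sqrt n\rceil$ and let $y$ be one of the at least $\ell-2$ untagged sites $z_s+je_1$, $1\le j\le\ell$. If $y$ is empty, filling it in $\xi_s^0$ produces $(y\,z_s)\xi_s^1$. If $y$ is occupied, emptying it in $\xi^1_s$ produces $(y\,z_s)\xi_s^0$. In both cases \eqref{eq:back} shows that one of $D_yG_s(\xi^0_s)$ and $D_yG_s(\xi^1_s)$ is within $C\ell\varepsilon(\delta)$ of $\Xi_s$. So, on the event above,
\[
\Xi_s^2\le\frac C\ell\sum_{i=0,1}\ \sum_{y\text{ untagged}}\big(D_yG_s(\xi_s^i)\big)^2+C\ell^2\varepsilon(\delta)^2.
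\]
Averaging over $s$ and using \eqref{eq:flipqv} gives $|\EE\Xi_0|\le C\big(\delta+(\ell\delta)^{-1/2}+\ell\varepsilon(\delta)\big)$. This is at most $C\delta$, because $\delta\ge n^{-1/6}$.
\end{proof}

\section{Linear response}\label{sec:response}

\subsection{Mean and variance estimates}

We use the next lemma twice: first with the crude bound \eqref{eq:duhamel}, and later with an exponentially decaying one.

\begin{lemma}\label{lem:boot}
Suppose that $\norm{Q^k_t}\le Ke^{k\omega t}$ for $k=1,2$ and all $t\le T_0$, where $\omega\neq0$ and $T_0\le\infty$. Let $m$ be any lattice solution and let $\eta(0)$ have law $\nu_{m_0}$. Then the following hold for $t\le T_0$, with $C=C(K,\omega,c,d)$.
\begin{enumerate}[(i)]
\item For every $u$, $\Var u(\eta(t))\le C(1+e^{2\omega t})N(\log n)^2\norm{D^1u}^2$.
\item If $u=\sum_xf(x)\eta_x$ and $\norm f\le1$, then $\norm{D^2P_tu}\le Ca_n(e^{\omega t}+e^{2\omega t})$.
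\item For the same $u$, $|\EE u(\eta(t))-\nu_{m_t}(u)|\le C(1+e^{2\omega t})Na_n$.
\item $\EE\wn{\eta(t)-m_t}\le C(1+e^{2\omega t})\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $Q_r=Q_{r\wedge1}Q_{(r-1)^+}$. By Lemma \ref{lem:deriv}, \eqref{eq:exch} and \eqref{eq:Qperm},
\[
\Gamma(P_ru)\le CNe^{2\omega r}\min\Big\{n^2,\frac{\log n}{r\wedge1}\Big\}\norm{D^1u}^2.
\]
Apply \eqref{eq:varformula} with $U_s=P_{t-s}u$ and $V=0$.

(ii) Here $h_0=0$, so $h_t=\int_0^tQ^2_{t-r}J_r\dd r$. For an integer $j$ and $\tau\le1$, the function $H_\tau=\int_0^\tau Q^2_{\tau-r}J_{j+r}\dd r$ satisfies
\[
H_\tau=\int_0^\tau\hat P_{\tau-r}(J_{j+r}+BH_r)\dd r.
\]
Lemma \ref{lem:close}, the bound $\int_0^1\norm{p_r}\dd r\le Ca_n$ and Gronwall's inequality give $\norm{H_\tau}\le Ca_ne^{\omega j}$. Splitting $[0,t]$ at the integers, we get $\norm{h_t}\le Ca_n\sum_{0\le j\le t}e^{2\omega(t-j)}e^{\omega j}$, which implies (ii).

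(iii) We have $|\mathcal E_m(v)|\le C\big(N+\sum_{x,j}(\nabla^n_jm(x))^2\big)\norm{D^2v}$. Combine Lemma \ref{lem:mean}, part (ii) and the energy bound in Lemma \ref{lem:pde}(a).

(iv) The Fourier coefficients $\hat p(k)$ of $p_{\delta^2}$ are nonnegative, and their sum is $Np_{\delta^2}(0)\le C\delta^{-d}=Cn^{1/6}$. Moreover
\[
\wn v\le\sum_{k\in\TT_n^d}\hat p(k)\Big|\frac1N\sum_xv(x)\mathbf e_{-k}(x/n)\Big|.
\]
For $v=\eta(t)-m_t$, parts (i) and (iii) bound the mean of each absolute value by $C(1+e^{2\omega t})n^{-1/3}$. Finally, $n^{-1/6}\le\delta$.
\end{proof}

\begin{corollary}\label{cor:lln}
For every state $\xi=(\mathbf x,\zeta)$, every lattice solution $m$ and all $t\ge0$,
\[
\hat\EE_\xi\wn{\zeta(t)-m_t}\le Ce^{Ct}\big(\delta+\wn{\zeta-m_0}\big).
\]
\end{corollary}

\begin{proof}
Run the untagged process $\eta(t)$ from $\zeta$ with the same clocks. Transpositions preserve the number of sites at which $\eta(t)$ and $\zeta(t)$ differ. A gate can increase this number, by one, only if it reads such a site or a tag. Its mean is therefore at most $Ce^{Ct}$, and $\EE\wn{\zeta(t)-\eta(t)}\le Ce^{Ct}\delta$.

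Let $m'$ be the lattice solution with $m'_0=\zeta$. Lemma \ref{lem:boot}(iv), with the bound \eqref{eq:duhamel}, controls $\wn{\eta(t)-m'_t}$. Lemma \ref{lem:pde}(b) controls $\wn{m_t'-m_t}$.
\end{proof}

\subsection{Replacement at a tagged site}

\begin{lemma}\label{lem:repl}
Let $\psi$ be local, let $m$ be a lattice solution and let $s\ge\delta$.
\begin{enumerate}[(a)]
\item For any initial law and any site $x$,
\[
|\EE\psi_x(\eta(s))-\bar\psi(m_s(x))|\le C\big(\delta_*+\EE\wn{\eta(s)-m_s}\big).
\]
\item Suppose that $\psi$ does not depend on $\eta_0$. Let $\norm G\le1$ and $|G(\pi\xi)-G(\xi)|\le|\pi|\varepsilon(\delta)$ for all $\pi,\xi$. Let $W$ be a function of the path up to time $s-\delta$, with $|W|\le1$. Then, for each tag $Z$,
\[
\Big|\hat\EE_\xi\Big[W\big\{\psi_{Z_s}(\zeta(s))-\bar\psi(m_s(Z_s))\big\}G(\xi_s)\Big]\Big|\le Ce^{Cs}\big(\delta_*+\wn{\zeta-m_0}\big).
\]
\end{enumerate}
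\end{lemma}

\begin{proof}
We start with (b). Let $\pi(0)=0$. Condition on the path up to time $s-\delta$, apply \eqref{eq:forw} with $t=\delta$, and then use the assumption on $G$. This gives
\begin{equation}\label{eq:swap}
\hat\EE_\xi\big[W\psi_{Z_s}(\zeta(s))G(\xi_s)\big]=\hat\EE_\xi\big[W\psi_{Z_s}(\pi_{Z_s}\zeta(s))G(\xi_s)\big]+O(|\pi|\varepsilon(\delta)).
\end{equation}

Let $y_1,\dots,y_l\ne0$ be the sites on which $\psi$ depends. Sample $z_1,\dots,z_l$ independently from $p_{\delta^2}$. If $0,y_1,\dots,y_l,z_1,\dots,z_l$ are distinct, put $\pi=\prod_j(y_j\,z_j)$. Otherwise, which has probability $O(\delta)$, let $\pi$ be the identity. By \eqref{eq:heat} the mean of $|\pi|$ is at most $Cn\delta$, and $n\delta\,\varepsilon(\delta)=\delta_*$.

For fixed $x$ and $\zeta$, the variables $\zeta_{x+z_j}$ are independent Bernoulli variables with parameter $p_{\delta^2}*\zeta(x)$. So the average of $\psi_x(\pi_x\zeta)$ over $\pi$ is $\bar\psi(p_{\delta^2}*\zeta(x))+O(\delta)$. By Lemma \ref{lem:pde}(a) and $s\ge\delta$,
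\[
\norm{p_{\delta^2}*\zeta-m_s}\le\wn{\zeta-m_s}+C\sqrt\delta.
\]
Averaging \eqref{eq:swap} over $\pi$ and using Corollary \ref{cor:lln} proves (b).

For (a), take $W=G=1$, replace $Z_s$ by $x$, and use \eqref{eq:forw0} in place of \eqref{eq:forw}. The permutation then need not fix $0$, so $\psi$ may depend on $\eta_0$.
\end{proof}

\subsection{Feynman--Kac formula and contraction}

\begin{proposition}\label{prop:FK}
Let $k\in\{1,2\}$, let $m$ be a lattice solution and put
\[
W_t=\exp\Big\{\int_0^t\sum_{i=1}^kF'(m_s(Z_s^i))\dd s\Big\}.
\]
For every $g$, every $\xi=(\mathbf x,\zeta)$ and all $t\ge0$,
\[
\big|Q_tg(\xi)-\hat\EE_\xi[W_tg(\xi_t)]\big|\le Ce^{Ct}\big(\delta_*+\wn{\zeta-m_0}\big)\norm g.
\]
\end{proposition}

\begin{proof}
Let $\norm g\le1$ and $g_s=Q_{t-s}g$. Differentiating $\hat\EE_\xi[W_sg_s(\xi_s)]$ shows that the difference to be estimated equals
\[
\int_0^t\hat\EE_\xi\Big[W_s\Big\{Bg_s(\xi_s)-\sum_iF'(m_s(Z_s^i))\,g_s(\xi_s)\Big\}\Big]\dd s.
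\]
Times outside $[\delta,t-\delta]$ contribute $O(e^{Ct}\delta)$. For the other times, $g_s=Q_\delta g_{s+\delta}$, so Lemma \ref{lem:Qreg} applies to $g_s$.

The state $\xi^{i,z}$ differs from $(x_i\,z)\xi$ in at most one untagged site. Since $\varepsilon(\delta)\le C\delta$, we get $|g_s(\xi^{i,z})-g_s(\xi)|\le Ce^{Ct}\delta$ for $z\in x_i+\Lambda$. Hence
\[
Bg_s(\xi_s)=\sum_ib^\circ_{Z^i_s}(\zeta(s))\,g_s(\xi_s)+O(e^{Ct}\delta),
\]
unless there are two tags and $|Z^1_s-Z^2_s|_\infty\le R$. By Lemma \ref{lem:close}, this exception has probability at most $C\norm{p_\delta}\le C\delta$.

Replace $W_s$ by $W_{s-\delta}$, at a further cost $O(e^{Ct}\delta)$. The mean of $b^\circ$ under $\nu_\rho$ is $F'(\rho)$. By \eqref{eq:Qperm}, Lemma \ref{lem:repl}(b) applies with $\psi=b^\circ$, once $g_s$ and $W_{s-\delta}$ are divided by $Ce^{Ct}$. This completes the proof.
\end{proof}

\begin{theorem}[Contraction]\label{thm:contr}
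For $k=1,2$ and $t\le T$, $\norm{Q^k_t}\le Ce^{-k\gamma t}$. In particular, under \eqref{S},
\[
\max_x\norm{D_xP_tu}\le Ce^{-\gamma t}\max_x\norm{D_xu}\qquad\text{for all $u$ and all $t\ge0$.}
\]
\end{theorem}

\begin{proof}
For $T<\infty$ this follows from \eqref{eq:duhamel}. Assume \eqref{S} and choose $\gamma<\gamma'<|F'(\rho_*)|$. By Lemma \ref{lem:pde}(c), $W_t\le C_1e^{-k\gamma't}$ for all lattice solutions and all large $n$. Apply Proposition \ref{prop:FK} with $m_0=\zeta$ to get
\[
\norm{Q^k_t}\le C_1e^{-k\gamma't}+Ce^{Ct}\delta_*.
\]
Fix $t_1>0$ such that $C_1e^{-k\gamma't_1}\le\frac12e^{-k\gamma t_1}$. Then $\norm{Q^k_{t_1}}\le e^{-k\gamma t_1}$ for large $n$, and the semigroup property gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Lemma \ref{lem:boot} now applies with $\omega=-\gamma$, $T_0=T$ and $m=\rho^n$. Part (i) is \eqref{eq:var}. Part (iv), Lemma \ref{lem:repl}(a) and Lemma \ref{lem:pde}(d) give \eqref{eq:loceq} for any $\kappa<1/(12d)$.
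\end{proof}

\begin{remark}
Applied to indicator functions, Theorem \ref{thm:contr} bounds the mixing time under \eqref{S} by $(1+o(1))\log N/|F'(\rho_*)|$. To leading order this is the upper bound for $d\ge3$ in \cite{Tran}, here without attractiveness.
\end{remark}

\section{Boltzmann--Gibbs Principle}\label{sec:bg}

\begin{proof}[Proof of Proposition \ref{prop:bg}]
For $r\in[t_0,t_1]$ let
\[
V_r=\sum_x\varphi_r(x)\big[\psi_x-\bar\psi'(\rho^n_r(x))\eta_x\big],
\]
and let $V_r=0$ for other $r$. Put $U_s=\int_s^\infty P_{r-s}V_r\dd r$. Then $U_s(\eta(s))+\int_0^sV_r(\eta(r))\dd r$ is a martingale. Its value at $t_1$ is $\sqrt N$ times the integral to be estimated. In view of \eqref{eq:varformula} and \eqref{eq:exch}, we need to bound $G_s=D^1U_s$ and its increments under transpositions. Write
\[
E_s(\zeta)=\delta_*+\wn{\zeta-\rho_s^n},\qquad\beta_s=e^{-\gamma(t_1-s)/2}.
\]

\emph{The size of $G_s$.} Since $\norm{\nabla^n_j\varphi_r}\le1$,
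\[
D^1V_r(x,\zeta)=\varphi_r(x)\big[\psi^\circ_x(\zeta)-\bar\psi'(\rho^n_r(x))\big]+O(1/n).
\]
Let $r\ge s+\delta$. Apply Proposition \ref{prop:FK} with $m=\rho^n_{s+\cdot}$, and replace $W_{r-s}$ by $W_{r-s-\delta}$. Then apply Lemma \ref{lem:repl}(b) to $\psi^\circ$ and $G(x,\zeta)=\varphi_r(x)$, which is allowed because $1/n\le\varepsilon(\delta)$. We obtain
\[
|Q_{r-s}D^1V_r(x,\zeta)|\le Ce^{C(r-s)}E_s(\zeta).
\]
By Theorem \ref{thm:contr}, the left side is also at most $Ce^{-\gamma(r-s)}$. A weighted geometric mean of the two bounds gives $Ce^{-\gamma(r-s)/2}E_s(\zeta)^\alpha$, for some $\alpha\in(0,1/2]$ that does not depend on $n$. The times $r<s+\delta$ contribute at most $C\delta\beta_s$ to $G_s$. Integrating over $r$,
\begin{equation}\label{eq:Gsize}
|G_s(x,\zeta)|\le C\beta_sE_s(\zeta)^\alpha.
\end{equation}

\emph{The increments of $G_s$.} For $0<\tau\le1$, Duhamel's formula gives
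\[
G_s=\hat P_\tau G_{s+\tau}+\int_0^\tau\hat P_r\big(BG_{s+r}+D^1V_{s+r}\big)\dd r.
\]
The function in parentheses is bounded by $C\beta_s$. By \eqref{eq:Gsize}, Jensen's inequality and Corollary \ref{cor:lln}, $\hat P_\tau(G_{s+\tau}^2)(x,\zeta)\le C\beta_s^2E_s(\zeta)^{2\alpha}$. In \eqref{eq:exch}, the two states have the same configuration $\zeta$, and $E_s(\zeta)\le CE_s(\eta)$. Hence \eqref{eq:back} yields
\begin{equation}\label{eq:Ggrad}
n\,|U_s(\eta^{x,x+e_j})-U_s(\eta)|\le C\beta_s\sqrt{\log n}\,\big(\tau^{-1/2}E_s(\eta)^\alpha+\tau^{1/2}\big).
\end{equation}

\emph{Conclusion.} By Lemma \ref{lem:boot}(iv) with $\omega=-\gamma$, and Jensen's inequality, $\EE[E_s(\eta(s))^{2\alpha}]\le C\delta_*^{2\alpha}$ for all $s\le T$. Choose $\tau=\delta_*^\alpha$ and insert \eqref{eq:Gsize} and \eqref{eq:Ggrad} in \eqref{eq:varformula}. Since $\beta_0\le1$ and $\int_0^{t_1}\beta_s^2\dd s\le1/\gamma$, the variance in the statement is at most $C\delta_*^\alpha\log n\le Cn^{-\kappa}$.
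\end{proof}

\section{Correction to the mean}\label{sec:center}

The bound \eqref{eq:meanL1} is Lemma \ref{lem:boot}(iii) with $\omega=-\gamma$, optimized over $f$. For the finer statement we need the asymptotics of higher derivatives at nearby sites.

\begin{lemma}\label{lem:green}
Let $d\ge3$, let $f$ be smooth and let $u=\sum_xf(x/n)\eta_x$. Fix $T'<\infty$, $\tau_0>0$ and a finite $A\subset\ZZ^d$ with $|A|\ge2$. Then, uniformly in $x$ and in $0\le s\le t-\tau_0\le T'$,
\[
n^2\nu_{\rho^n_s}(D_{x+A}P_{t-s}u)-\varphi_s^{t,f}(x/n)\,\mathcal K_A(\rho_s(x/n))\longrightarrow0.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $T'$, $\tau_0$, $A$ and $f$. By Lemma \ref{lem:deriv},
\[
h_r=h_r^0+\int_0^r\hat P_vBh_{r-v}\dd v,\qquad h_r^0=\int_0^r\hat P_vJ_{r-v}\dd v.
\]
By Lemma \ref{lem:close} and \eqref{eq:heat}, $n^2\norm{h^0_r}\le C$, and for $\ell\ge1$
\begin{equation}\label{eq:tail}
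n^2\int_{\ell/n^2\le v\le r}\norm{\hat P_vJ_{r-v}}\dd v\le C(\ell^{1-d/2}+n^{2-d}).
\end{equation}

\emph{The term with $B$ is negligible.} Suppose that the tags start at $|\cdot|_\infty$-distance at least $M>4R$. By Markov's inequality for the number of their jumps, they come within distance $2R$ before time $\ell/n^2$ with probability at most $C\ell/M$. At such states, therefore,
\[
n^2|h^0_r|\le C(\ell^2/M+\ell^{1-d/2}+n^{2-d}).
\]
The operator $B$ moves a tag by at most $R$. The mean time that the tags spend within distance $M+R$ tends to zero as $n\to\infty$. Letting $n$, $M$ and $\ell$ tend to infinity, in this order, we find that $n^2\norm{\int_0^r\hat P_vBh^0_{r-v}\dd v}\to0$, uniformly for bounded $r$. By Gronwall's inequality, $n^2\norm{h_r-h_r^0}\to0$ with the same uniformity.

\emph{The main term.} Choose two points $y,y'\in A$. Then $D_{x+A}P_{t-s}u(\eta)$ is an alternating sum of $2^{|A|-2}$ values of $h_{t-s}$. These are taken at states with tags $x+y$, $x+y'$ and with configurations equal to $\eta$ outside $x+A$. Sample $\eta$ from $\nu_{\rho^n_s}$ and run the tagged process from all these states with the same clocks. By the previous step and \eqref{eq:tail}, it suffices to study $J_{t-s-v}(\xi_v)$ at $v=\tau/n^2$, for $\tau\le\ell$ with $\ell$ fixed.

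Apply Proposition \ref{prop:FK} to $g(z,\zeta)=f(z/n)$ and $m=\rho^n_{s+v+\cdot}$. The expectation in that proposition solves the lattice version of \eqref{eq:backward}, so it is within $C/n$ of $\varphi^{t,f}_{s+v}$ by Lemma \ref{lem:pde}(d),(e). Thus, for all $z$ and $\eta'$,
\[
D_zP_{t-s-v}u(\eta')=\varphi^{t,f}_{s+v}(z/n)+O\big(\delta_*+\wn{\eta'-\rho^n_{s+v}}\big).
\]
At the configurations that occur in $J_{t-s-v}(\xi_v)$, the error has mean $O(\delta_*)$. This follows from Corollary \ref{cor:lln} and from Lemma \ref{lem:boot}(iv) at time zero. The displacements of the tags are tight. We may therefore replace the factor $D_zP_{t-s-v}u$ in $J$ by $\varphi_s^{t,f}(x/n)$.

The remaining factor is $\sum_zD_{Z_v^1}D_{Z^2_v}b_z(\zeta(v))$. Given the transposition clocks, it depends on a bounded number of occupation variables. Each of these has been flipped along its trajectory with probability $O(\ell/n^2)$, so flips may be ignored. If $\sigma$ is the permutation of $w_v$, the alternating sum then equals
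\[
\sum_z(D_{\sigma(x+A)}b_z)(\sigma\eta).
\]
Given $\sigma$, the configuration $\sigma\eta$ has a product law. The relevant variables come from sites whose distances to $x$ are tight, so their parameters are $\rho_s(x/n)+o(1)$ in probability. The set $\sigma(x+A)-x$ can be coupled to equal $A_\tau$ with probability tending to one. The mean of the last display is therefore the integrand of $\mathcal K_A(\rho_s(x/n))$, up to a uniform $o(1)$. Integrate over $\tau\le\ell$, using $n^2\dd v=\dd\tau$, and let $\ell\to\infty$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:center} and \ref{thm:ness}]
Let $d\ge3$. By Lemma \ref{lem:mean}, the left side of \eqref{eq:meanlim} equals
\begin{equation}\label{eq:meanint}
\int_0^t\frac{n^2}N\,\mathcal E_{\rho^n_s}(P_{t-s}u)\dd s.
\end{equation}
By Lemmas \ref{lem:boot}(ii) and \ref{lem:pde}(d), the integrand is bounded by $Ce^{-\gamma(t-s)}\norm f$. By Lemmas \ref{lem:green} and \ref{lem:pde}(d) it converges, locally uniformly in $s<t$, to
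\[
\int\varphi_s^{t,f}\Big\{\Theta(\rho_s)-\sum_j\mathcal K_{\{0,e_j\}}(\rho_s)(\partial_j\rho_s)^2\Big\}=\frac{\mathrm d}{\mathrm ds}\int\varphi_s^{t,f}\theta_s.
\]
This proves \eqref{eq:meanlim}.

The difference $X_t^n-Y_t^n$ is deterministic. By \eqref{eq:meanL1}, all its Fourier coefficients are bounded by $Cn^{d/2}a_n$, which tends to zero for $d\le3$. For $d\ge4$, \eqref{eq:meanlim} and dominated convergence show that $n^{2-d/2}(X^n_t-Y_t^n)\to\theta_t$ in $\mathcal H_{-\mathfrak s}$, locally uniformly in $t$. Theorem \ref{thm:center} now follows from Theorem \ref{thm:fluct}(ii).

For Theorem \ref{thm:ness}, take $\rho_0\equiv\rho_*$ and $f\equiv1$, and recall that $\mu_n$ is translation invariant. Letting $t\to\infty$ in \eqref{eq:meanL1} gives $|\mu_n(\eta_0)-\rho_*|\le Ca_n$. For $d\ge3$, letting $t\to\infty$ in \eqref{eq:meanint} and then using dominated convergence gives
\[
n^2(\mu_n(\eta_0)-\rho_*)=\int_0^\infty\frac{n^2}N\mathcal E_{\rho_*}(P_ru)\dd r\longrightarrow\int_0^\infty e^{F'(\rho_*)r}\,\Theta(\rho_*)\dd r=\theta_*.
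\]
The statements about $X^n$ follow as before.
\end{proof}

\section{Tightness}\label{sec:tight}

Fix a finite $T'\le T$. The argument below uses only \eqref{eq:var}, \eqref{eq:dynkin}, \eqref{eq:R} and \eqref{eq:second}, so it also covers the stationary process. We show that each $Y^n(\mathbf e_k)$ is tight with continuous limit points, and that
\begin{equation}\label{eq:modes}
\EE\sup_{t\le T'}|Y_t^n(\mathbf e_k)|^2\le C(1+|k|^2)\qquad\text{for all }k\in\ZZ^d.
\end{equation}
These two facts imply tightness in $D([0,T'];\mathcal H_{-\mathfrak s})$, because $\sum_k(1+|k|^2)^{1-\mathfrak s}<\infty$.

We use the following observation. If $y_t=z_t-\lambda\int_0^ty_s\dd s$ with $\lambda\ge0$, then $y_t=z_t-\lambda\int_0^te^{-\lambda(t-s)}z_s\dd s$, and so $\sup|y|\le2\sup|z|$.

Let $|k|\le\log n$. By \eqref{eq:dynkin}, $y=Y^n(\mathbf e_k)$ has this form, with $\lambda=4\pi^2|k|^2$ and
\[
z_t=Y_0^n(\mathbf e_k)+M_t+\int_0^tY_s^n(F'(\rho_s)\mathbf e_k)\dd s+\mathcal R_t.
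\]
By \eqref{eq:second}, the initial term and the integrand have second moments at most $C(1+|k|^2)$. The martingale has $v_s^n\le C(1+|k|^2)$ and jumps of size $O(N^{-1/2})$. Interpolating between the two bounds in \eqref{eq:R} gives, for $|t-s|\le1$,
\[
\EE|\mathcal R_t-\mathcal R_s|^2\le C(\log n)^{15/2}n^{-\kappa/2}|t-s|^{3/2}\le C|t-s|^{3/2}.
\]
Doob's inequality and Kolmogorov's continuity estimate now give \eqref{eq:modes}. For fixed $k$, the criteria of Aldous and Kolmogorov show that each term in \eqref{eq:dynkin} is tight with continuous limit points.

Let $|k|>\log n$. Take for $\lambda$ the eigenvalue of $-\Delta_n$ on $\mathbf e_k$. By \eqref{eq:gen},
\[
z_t=Y_0^n(\mathbf e_k)+M_t+\int_0^t\frac1{\sqrt N}\sum_x\mathbf e_k(x/n)\big[b_x(\eta(s))-\EE b_x(\eta(s))\big]\dd s.
\]
By \eqref{eq:var}, the initial term and the integrand have second moments at most $C(\log n)^2\le C|k|^2$. This gives \eqref{eq:modes} again. \qed

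\appendix

\section{Computations with the generator}\label{app:gen}

\begin{proof}[Proof of Lemma \ref{lem:deriv}]
We have $D^k(u\circ\pi)(\xi)=D^ku(\pi\xi)$, which takes care of the exclusion part. For the flips we use $D_xD_x=0$ and the product rule: if $\zeta$ vanishes on $A$, then
\[
D_A(vv')(\zeta)=\sum_{A'\subset A}D_{A'}v(\zeta)\,D_{A\setminus A'}v'(\zeta+\one_{A'}).
\]
Take for $A$ the set of tags, let $v=b_z$ and $v'=D_zu$, and sum over $z$. The terms with $A'=\emptyset$ give $\sum_{z\notin A}b_zD_zD^ku$, which is the flip part of $\hat LD^ku$. Those with $|A'|=1$ give $BD^ku$. Those with $|A'|=2$ occur only for $k=2$, and they give the source term. Apply this to $P_tu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
The map $m\mapsto\nu_m(v)$ is affine in each $m(x)$, with partial derivative $\nu_m(D_xv)$. So exchanging the values at $x$ and $y$ changes $\nu_m(v)$ by
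\[
(m(y)-m(x))\,\nu_m(D_xv-D_yv)-(m(y)-m(x))^2\nu_m(D_xD_yv).
\]
Summing over bonds and using \eqref{eq:lattice}, we get for fixed $v$
\[
\nu_{m_s}(L_nv)-\partial_s\nu_{m_s}(v)=\sum_x\operatorname{Cov}_{\nu_{m_s}}(b_x,D_xv)-\sum_{x,j}(\nabla_j^nm_s(x))^2\nu_{m_s}(D_xD_{x+e_j}v).
\]
The orthogonal expansion $v=\sum_A\nu_m(D_Av)\prod_{y\in A}(\eta_y-m(y))$, applied to $b_x$ and $D_xv$, shows that the right side is $\mathcal E_{m_s}(v)$. It remains to differentiate $s\mapsto\nu_{m_s}(P_{t-s}u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JM}]
Here $F(\rho)=1-2\rho+\lambda d\rho^2(1-\rho)$. This function is positive on $[0,1/2]$ and concave on $[1/2,1]$, and $F(1)=-1$. Hence \eqref{S} holds, with $\rho:=\rho_*>1/2$.

Let $d\ge3$. In the sum that defines $\Theta$, only $A=\{e_j\}$, $\{-e_j\}$ and $\{-e_j,e_j\}$ contribute. By symmetry,
\[
\Theta(\rho)=\lambda d\,\chi(\rho)^2\big[2\mathcal K_{\{0,e_1\}}(\rho)+(1-\rho)\mathcal K_{\{-e_1,0,e_1\}}(\rho)\big].
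\]
For $|A|\ge2$, a direct computation gives
\[
\sum_z\nu_\rho(D_Ab_z)=
\begin{cases}
-2\lambda\rho,&A=\{x,x+e_j\},\\
\lambda(1-\rho),&A=\{x,x+2e_j\},\\
-\lambda,&A=\{x,x+e_j,x+2e_j\},\\
0,&\text{otherwise.}
\end{cases}
\]
Thus $\mathcal K_{\{-e_1,0,e_1\}}<0$. Also $\mathcal K_{\{0,e_1\}}=\lambda[(1-\rho)O_2-2\rho O_1]$, where $O_i$ is the mean time that the difference of two stirring particles, started at $e_1$, spends in $S_i=\{\pm ie_j:1\le j\le d\}$.

This difference is a Markov chain with symmetric rates, invariant under the symmetries of the lattice, and $|S_1|=|S_2|$. So $O_2$ equals the mean time spent in $S_1$ when the chain starts at $2e_1$. By the strong Markov property, $O_2\le O_1$. As $\rho>1/2$, we conclude that $\mathcal K_{\{0,e_1\}}<0$ and $\Theta(\rho)<0$. The remaining assertions follow from \eqref{eq:theta} and Theorem \ref{thm:center}.
\end{proof}

\section{Heat kernel and PDE estimates}

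We use the standard random walk bounds
\begin{equation}\label{eq:heat}
\norm{p_t}\le\frac{C}{(1+n^2(t\wedge1))^{d/2}},\quad
\sum_x|x|\,p_t(x)\le Cn\sqrt t,\quad
\sum_x|\nabla_j^np_t(x)|\le\frac C{\sqrt t},
\end{equation}
where $|x|$ is the graph distance to the origin. The first gives $\int_0^1\norm{p_t}\dd t\le Ca_n$. Since $0\le\rho_t\le1$, parabolic regularity bounds each spatial derivative of $\rho_t$ uniformly in $t\ge0$.

\begin{lemma}\label{lem:pde}
Let $m$ and $m'$ be lattice solutions.
\begin{enumerate}[(a)]
\item $m_t$ takes values in $[0,1]$, and
\[
\norm{\nabla_j^nm_t}\le\frac C{\sqrt{t\wedge1}},\qquad\int_t^{t+1}\sum_{x,j}(\nabla^n_jm_s(x))^2\dd s\le CN.
\]
\item $\wn{m_t-m_t'}\le Ce^{Ct}(\wn{m_0-m_0'}+\delta^2)$.
\item Under \eqref{S}, for each $\epsilon>0$ there are $t_0$ and $n_0$, independent of $m$, such that $\norm{m_t-\rho_*}\le\epsilon$ for $t\ge t_0$ and $n\ge n_0$.
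\item For $t\le T$, $\norm{\rho^n_t-\rho_t}+\norm{\nabla^n_j(\rho_t^n-\rho_t)}\le C/n$.
\item For $s\le t\le T$ and $j\le3$, $\norm{\varphi_s^{t,f}}_{C^j}\le Ce^{-\gamma(t-s)}\norm f_{C^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector field in \eqref{eq:lattice} points inwards on the boundary of $[0,1]^{\TT_n^d}$. The gradient bound follows from \eqref{eq:heat} and Duhamel's formula started at time $(t-1)^+$. The energy bound follows by differentiating $\sum_xm_s(x)^2$. By the gradient bound,
\begin{equation}\label{eq:approx}
\partial_tm=\Delta_nm+F(m)+O\big(n^{-1}(t\wedge1)^{-1/2}\big).
\end{equation}

(b) Put $\phi=m-m'$. For $t\le\delta^2$, Duhamel's formula gives $\wn{\phi_t}\le\wn{\phi_0}+C\delta^2$. For $t\ge\delta^2$ it gives $\norm{\phi_t}\le\wn{\phi_0}+C\delta^2+C\int_{\delta^2}^t\norm{\phi_s}\dd s$. Apply Gronwall's inequality.

(c) By \eqref{eq:approx}, $m_t$ is within $Ce^{Ct}/n$ of the solution of $\partial_t\tilde m=\Delta_n\tilde m+F(\tilde m)$ with the same initial value. By comparison, $\tilde m$ lies between the solutions of $\dot\rho=F(\rho)$ started from $0$ and from $1$. Both converge to $\rho_*$, since $F(0)>0>F(1)$. This proves the claim at one large time $t_0$. For $t>t_0$, restart at time $t-t_0$. The same comparison shows that $\rho_t\to\rho_*$ uniformly.

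(d) The restriction of $\rho_t$ to the lattice also satisfies \eqref{eq:approx}. So $\phi=\rho^n-\rho$ vanishes at time zero and solves
\[
\partial_t\phi=\Delta_n\phi+\mathcal V\phi+O\big(n^{-1}(t\wedge1)^{-1/2}\big),
\]
where $\mathcal V$ is a difference quotient of $F$. The function $\mathcal V$ is bounded. If $T=\infty$, it is at most $-\gamma$ after a fixed time, by (c). The maximum principle gives $\norm{\phi_t}\le C/n$, and the gradient is then estimated as in (a).

(e) Likewise, $F'(\rho_r)$ is bounded and, if $T=\infty$, it is at most $-\gamma$ after a fixed time. The maximum principle gives the case $j=0$. For $t-s\le1$, Duhamel's formula gives $\norm{\varphi_s}_{C^j}\le C\norm f_{C^j}$. For $t-s>1$, parabolic smoothing gives $\norm{\varphi_s}_{C^j}\le C\norm{\varphi_{s+1}}$.
\end{proof}

\begin{thebibliography}{GJMM}

\bibitem[BDKY]{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015).

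\bibitem[BM]{BM} R.~Berezin and L.~Mytnik, \emph{Asymptotic behaviour of the critical value for the contact process with rapid stirring}, J. Theoret. Probab. 27 (2014).

\bibitem[CLT]{CLT} L.~Cardoso, C.~Landim and K.~Tsunoda, \emph{Critical stationary fluctuations in reaction--diffusion processes}, arXiv:2603.09039.

\bibitem[DFL]{DFL} A.~De Masi, P.~A.~Ferrari and J.~L.~Lebowitz, \emph{Reaction-diffusion equations for interacting particle systems}, J. Stat. Phys. 44 (1986).

\bibitem[DT]{DT} F.~Delarue and A.~Tse, \emph{Uniform in time weak propagation of chaos on the torus}, arXiv:2104.14973.

\bibitem[Due]{Due} M.~Duerinckx, \emph{On the size of chaos via Glauber calculus in the classical mean-field dynamics}, Comm. Math. Phys. 382 (2021).

\bibitem[GJMM]{GJMM} P.~Gon\c calves, M.~Jara, R.~Marinho and O.~Menezes, \emph{CLT for NESS of a reaction-diffusion model}, arXiv:2211.04835.

\bibitem[GPV]{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988).

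\bibitem[JM1]{JM1} M.~Jara and O.~Menezes, \emph{Non-equilibrium fluctuations for a reaction-diffusion model via relative entropy}, arXiv:1810.03418.

\bibitem[JM2]{JM2} M.~Jara and O.~Menezes, \emph{Non-equilibrium fluctuations of interacting particle systems}, arXiv:1810.09526.

\bibitem[KV]{KV} V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem[Lig]{Lig} T.~M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem[LS]{LS} C.~Landim and S.~Sethuraman, \emph{Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$}, arXiv:2609.37897.

\bibitem[Tra]{Tran} H.-Q.~Tran, \emph{Cutoff for the Glauber-Exclusion process in the full high-temperature regime: an information percolation approach}, arXiv:2310.15810.

\end{thebibliography}

\end{document}
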